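\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{theoremquasiflat}{Theorem \ref{thm:quasiflat}}
\newtheorem*{lemmakey}{Lemma \ref{lem:key}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ES}{\mathcal{ES}_n}
\newcommand{\Out}{\mathrm{Out}(F_n)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On quasiflats in the edge splitting graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabalka and Savchuk proved that for $n>2$ the edge splitting graph $\ES$ of the free group $F_n$ contains quasiflats of every dimension. We give a short proof that works only with words. Fix a generator $t$, and look at the subwords between two successive letters $t$ in the elliptic elements of a splitting. One application of the cut vertex theorem shows that any two such subwords are close to each other. Counting subwords then gives a $10$-bi-Lipschitz embedding of $\Z^m$, with its $\ell^1$ metric, into $\ES$, for all $m$ and $n$.
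\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $F_n$ be the free group with basis $a_1,\dots,a_n$, where $n>2$. The hyperbolicity of the curve complex \cite{MM} prompted a search for similar spaces on which $\Out$ acts. Two candidates, the free factor graph and the free splitting graph, turned out to be hyperbolic \cite{BF,HM}. We are concerned with a third, which is not.

\begin{definition}
The vertices of the \emph{edge splitting graph} $\ES$ are the conjugacy classes $[A*B]$ of unordered factorizations $F_n=A*B$ with $A$ and $B$ nontrivial. For each factorization $F_n=A*B*C$ into three nontrivial factors, an edge joins $[A*(B*C)]$ to $[(A*B)*C]$. We write $d$ for the path metric.
\end{definition}

This graph is the $1$-skeleton of the edge splitting complex, and is quasiisometric to it. Sabalka and Savchuk \cite{SS} proved that it contains a quasiisometrically embedded $\R^m$ for every $m$. We prove their theorem, for the same quasiflats, in the following form. Let $\Lambda=\bigoplus_{j\ge1}\Z$, with the norm $|k|=\sum_j|k_j|$.

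\begin{theoremquasiflat}
For $n>2$ there is a map $\psi\colon\Lambda\to\ES$ such that
\[\tfrac1{10}|k-l|\le d(\psi(k),\psi(l))\le10\,|k-l|\qquad\text{for all }k,l\in\Lambda.\]
In particular, $\R^m$ embeds quasiisometrically in $\ES$ for every $m\ge1$.
\end{theoremquasiflat}

Put $H=\la a_1,\dots,a_{n-1}\ra$ and $t=a_n$. The quasiflats consist of vertices of the form $[H*\la th\ra]$ with $h\in H$, and the difficulty is to bound the distances between these from below. We know of two earlier solutions. The original one \cite{SS} attaches to each basis a complexity called $i$-length, and controls it with Whitehead graphs, Nielsen reduction and van Kampen diagrams. The second, due to Chu, Domat, Gao, Prasanna and Wright \cite{CDGPW}, is the closest to ours. They construct a Lipschitz retraction from the free splitting graph, with one vertex removed, to the Cayley graph of $H$ generated by the elements of proper free factors. The retraction is defined in four cases, by means of minimal subtrees and axes in Bass--Serre trees. They then find quasiflats in that Cayley graph, using the cut vertex theorem, homogeneous quasimorphisms and an argument from \cite{BGKM}.

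We follow \cite{CDGPW} in projecting to $H$ and then counting subwords. Our contribution is a projection that needs no construction. Call $u\in H$ a \emph{return} of $x\in F_n$ if $tut$ appears in the cyclic word $x$. Call $x$ \emph{elliptic} at $[A*B]$ if it is conjugate into $A$ or $B$. To a vertex we assign any return of any elliptic element. Adjacent vertices share such a return, for a trivial homological reason, so everything rests on comparing two choices at a single vertex.

\begin{lemmakey}
If $u$ and $u'$ are returns of elements elliptic at the same vertex, then the Whitehead graph of $u^{-1}u'$ in $H$ is not $2$-connected.
\end{lemmakey}

The proof is one substitution $t\mapsto gtf$, after which the Whitehead graph of the two elliptic elements visibly contains a subdivision of that of $u^{-1}u'$. This lemma takes the place of both the theory of $i$-length and the retraction. It does not recover the retraction on the whole of the larger domain treated in \cite{CDGPW}, which the theorem does not require.

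The other ingredients are borrowed. Normalizing by a substitution $t\mapsto gtf$ is an idea from \cite{SS}, where the word $w_Rw_L$ plays a role like that of a return. The counting functions are those of Brooks \cite{Bro}, and they were combined with Whitehead graphs in \cite{BST,BM}. The upper bound on distances is argued as in \cite{CDGPW}. The only theorem we quote is the classical cut vertex theorem, which both earlier proofs also use. A proof of it is appended for completeness.

As in \cite{SS}, it follows that $\ES$ is not hyperbolic, has infinite asymptotic dimension, and is not equivariantly quasiisometric to the free factor or free splitting graph (Corollaries \ref{cor:dim} and \ref{cor:notqi}).

Section \ref{sec:vertices} records two observations about edges. Section \ref{sec:returns} introduces returns and proves Lemma \ref{lem:key}. Section \ref{sec:geometry} turns that lemma into a distance estimate, and deduces the theorem and its corollaries.

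\section{Vertices and edges in $\ES$}\label{sec:vertices}

For $h\in H$, let $v_h$ be the vertex $[H*\la th\ra]$.

\begin{lemma}\label{lem:upper}
If $s$ lies in a proper free factor of $H$, then $d(v_h,v_{hs})\le2$.
\end{lemma}

\begin{proof}
Write $H=L*K$ with both factors nontrivial and $s\in K$. Since $K*\la th\ra=K*\la ths\ra$, both vertices are adjacent to $[L*(K*\la th\ra)]$.
\end{proof}

\begin{lemma}\label{lem:edge}
For every edge of $\ES$, some element with positive exponent sum in $t$ is elliptic at both of its endpoints.
\end{lemma}

\begin{proof}
Let the edge come from $F_n=A*B*C$. Every element of $A\cup B\cup C$ is elliptic at both endpoints. This set generates $F_n$, so it contains an element with nonzero exponent sum in $t$. Take that element or its inverse.
\end{proof}

\section{The Notion of a Return}\label{sec:returns}

\subsection{Defining Returns}
We identify group elements with reduced words. A word \emph{occurs cyclically} in $x$ if it is a subword of a positive power of the cyclic reduction of $x$. This depends only on the conjugacy class of $x$.

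\begin{definition}[Return]
An element $u\in H$, possibly trivial, is a \emph{return} of $x\in F_n$ if $tut$ occurs cyclically in $x$.
\end{definition}

For example, the only return of a positive power of $th$ is $h$. Negative powers of $th$ and elements of $H$ have no returns.

\begin{definition}[Whitehead graph]
Let $G$ be $F_n$ or $H$, with its given basis, and let $X\subset G$. The vertices of the \emph{Whitehead graph} $\Gamma_G(X)$ are the \emph{letters} of $G$, that is, the basis elements and their inverses. It has an edge $\{b,e^{-1}\}$ whenever the two-letter word $be$ occurs cyclically in an element of $X$.
\end{definition}

These graphs have no loops and have at least four vertices. Such a graph is \emph{$2$-connected} if it is connected and stays connected when any one vertex is deleted. Adding or subdividing an edge preserves this property. We call $s\in H$ \emph{thin} if $\Gamma_H(s)$ is not $2$-connected.

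\begin{theorem}[Cut vertex theorem; \cite{Wh}, {\cite[Theorem 2.4]{St}}]\label{thm:cut}
If $F_n=A*B$ with $A$ and $B$ nontrivial, and each element of $X$ is conjugate into $A$ or $B$, then $\Gamma_{F_n}(X)$ is not $2$-connected.
\end{theorem}

\subsection{Properties of Returns}

\begin{lemma}\label{lem:returns}
Let $x\in F_n$.
\begin{enumerate}
\item If $x$ has positive exponent sum in $t$, then $x$ has a return.
\item Let $f,g\in H$, and let $\theta$ be the automorphism that is the identity on $H$ and sends $t$ to $gtf$. If $u$ is a return of $x$, then $fug$ is a return of $\theta(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts $x$ is conjugate to a cyclically reduced word $t^{\epsilon_1}h_1\cdots t^{\epsilon_r}h_r$ with $r\ge1$, $\epsilon_i=\pm1$ and $h_i\in H$. Read indices modulo $r$. The returns of $x$ are the $h_i$ with $\epsilon_i=\epsilon_{i+1}=1$. Such an $i$ exists when more than half of the signs are positive, which proves (1).

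On this cyclic word, $\theta$ has the effect of changing only the $h_i$. When $\epsilon_i\ne\epsilon_{i+1}$, the element $h_i$ is nontrivial and is replaced by a conjugate, so no letter $t^{\pm1}$ cancels. When $\epsilon_i=\epsilon_{i+1}=1$, it is replaced by $fh_ig$. This proves (2).
\end{proof}

\begin{lemma}\label{lem:key}
Let $x$ and $y$ be elliptic at the same vertex of $\ES$. If $u$ is a return of $x$ and $u'$ is a return of $y$, then $u^{-1}u'$ is thin.
\end{lemma}

\begin{proof}
The identity is thin, so assume $u\ne u'$. Write $u^{-1}u'=gcg^{-1}$, where $g\in H$ and $c=b_1\cdots b_r$ is cyclically reduced. Let $\theta$ be as in Lemma \ref{lem:returns}, with $f=(ug)^{-1}$. Then $fug=1$ and $fu'g=c$, so $tt$ occurs cyclically in $\theta(x)$ and $tct$ occurs cyclically in $\theta(y)$.

Hence $\Gamma=\Gamma_{F_n}(\{\theta(x),\theta(y)\})$ contains every edge of $\Gamma_H(c)$, except perhaps $\{b_r,b_1^{-1}\}$. The words $b_rt$, $tt$ and $tb_1$ show that it also contains the path
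\[b_r,\quad t^{-1},\quad t,\quad b_1^{-1}.\]
So $\Gamma$ contains a subdivision of $\Gamma_H(c)$ that uses all $2n$ vertices. If $\Gamma_H(c)$ were $2$-connected, then $\Gamma$ would be too. This contradicts Theorem \ref{thm:cut}, since $\theta(x)$ and $\theta(y)$ are again elliptic at a common vertex.
\end{proof}

\section{The Geometry of $\ES$}\label{sec:geometry}

\subsection{Distance and Subword Counts}
For $j\ge1$, put
\[w_j=a_2^{j+1}\cdots a_{n-1}^{j+1}\,a_1^{j+1}a_2^{j+1}.\]
When $n=3$ this means $a_2^{j+1}a_1^{j+1}a_2^{j+1}$. Define $q\colon H\to\Lambda$ by letting the $j$th coordinate of $q(h)$ be the number of occurrences of $w_j$ in the reduced word $h$, minus the number of occurrences of $w_j^{-1}$. Note that $q(h^{-1})=-q(h)$.

An occurrence of any $w_j^{\pm1}$ in a reduced word will be called a \emph{mark}, and a maximal subword of the form $a_i^e$ will be called an \emph{$a_i$-syllable}. The letters $a_1^{\pm1}$ of a mark make up a single $a_1$-syllable of the ambient word, and this syllable determines the mark.

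\begin{lemma}\label{lem:count}
If $h,s\in H$ and $s$ is thin, then $|q(hs)-q(h)|\le10$.
\end{lemma}

\begin{proof}
Suppose a product $gg'$ is reduced as written. A mark that meets both $g$ and $g'$ contains the last letter $a_1^{\pm1}$ of $g$ or the first letter $a_1^{\pm1}$ of $g'$. There are therefore at most two such marks, and
\begin{equation}\label{eq:join}
|q(gg')-q(g)-q(g')|\le2.
\end{equation}
Write $h=h'f$ and $s=f^{-1}s'$, so that these two products and $hs=h's'$ are all reduced as written. Three uses of \eqref{eq:join} give $|q(hs)-q(h)-q(s)|\le6$.

Now write the reduced word $s$ as $gcg^{-1}$, with $c$ cyclically reduced. A mark in $c$ would put the cycle
\[a_1^{-1},\ a_1,\ a_2^{-1},\ a_2,\ \dots,\ a_{n-1}^{-1},\ a_{n-1},\ a_1^{-1}\]
into $\Gamma_H(s)$. This cycle passes through every vertex, so $\Gamma_H(s)$ would be $2$-connected. Thus $q(c)=0$, and two more uses of \eqref{eq:join} give $|q(s)|\le4$.
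\end{proof}

\begin{theorem}\label{thm:lower}
For all $h,h'\in H$, we have $d(v_h,v_{h'})\ge\frac1{10}|q(h)-q(h')|$.
\end{theorem}

\begin{proof}
An element elliptic at $v_h$ is conjugate into $H$ or $\la th\ra$, so it has no return other than $h$. In particular, $v_h=v_{h'}$ implies $h=h'$.

Now take a path from $v_h$ to $v_{h'}$ with $D\ge1$ edges. By Lemmas \ref{lem:edge} and \ref{lem:returns}(1), some element elliptic at both ends of the $i$th edge has a return $u_i$. Then $u_1=h$ and $u_D=h'$. Consecutive edges share a vertex, so each $u_i^{-1}u_{i+1}$ is thin by Lemma \ref{lem:key}. Lemma \ref{lem:count} gives $|q(h)-q(h')|\le10(D-1)$.
\end{proof}

\subsection{$\ES$ is Not Hyperbolic}
Let $p_j=a_1^{j+1}w_ja_1^{j+1}$; these are the words used in \cite{SS}. For $k\in\Lambda$, define
\[h(k)=p_1^{k_1}p_2^{k_2}p_3^{k_3}\cdots\qquad\text{and}\qquad\psi(k)=v_{h(k)}.\]

\begin{theorem}\label{thm:quasiflat}
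For all $k,l\in\Lambda$,
\[\tfrac1{10}|k-l|\le d(\psi(k),\psi(l))\le10\,|k-l|.\]
In particular, $\R^m$ embeds quasiisometrically in $\ES$ for every $m\ge1$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Increasing $k_j$ by one multiplies $h(k)$ on the right by a conjugate of $p_j$. The word
\[p_j=(a_1^{j+1}\cdots a_{n-2}^{j+1})\,(a_{n-1}^{j+1})\,(a_1^{j+1})\,(a_2^{j+1})\,(a_1^{j+1})\]
is a product of five elements that each lie in a proper free factor of $H$, and hence so is any conjugate of it in $H$. By Lemma \ref{lem:upper}, the vertex $\psi(k)$ moves by at most $10$.

\emph{Lower bound.} By Theorem \ref{thm:lower}, it suffices to show that $q(h(k))=k$. The word $h(k)$ consists of blocks $w_j^{\pm1}$, one for each factor $p_j^{\pm1}$, with powers of $a_1$ between them and at the two ends. Between consecutive blocks $w_i^{\epsilon}$ and $w_j^{\delta}$, the exponent of $a_1$ is $\epsilon(i+1)+\delta(j+1)$. This is nonzero, because $i=j$ forces $\epsilon=\delta$. So the word is reduced in this form, and its blocks are marks that together contribute $k$ to $q(h(k))$.

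Any other mark would be determined by an $a_1$-syllable outside the blocks. In a mark, all letters have the same sign, and the $a_1$-syllable is interior and is adjacent to a power of $a_2$ of the same length. This rules out the syllables at the two ends, and those between blocks with $\epsilon\ne\delta$. It also rules out those with $\epsilon=\delta$, whose length $i+j+2$ exceeds the lengths $i+1$ and $j+1$ of the adjacent $a_2$-syllables. Hence $q(h(k))=k$.

Finally, restrict $\psi$ to $\Z^m\subset\Lambda$ and precompose with the rounding map $\R^m\to\Z^m$.
\end{proof}

In \cite{SS}, the image of $k$ may be the vertex given by any partition of the basis $a_1,\dots,a_{n-1},th(k)$ into two nonempty parts. Such a vertex is equal or adjacent to $\psi(k)$, so the theorem covers all of these choices.

\begin{corollary}\label{cor:dim}
The graph $\ES$ is not Gromov hyperbolic. Its asymptotic dimension is infinite, and so is the dimension of each of its asymptotic cones.
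\end{corollary}

\begin{proof}
A hyperbolic graph admits no quasiisometric embedding of $\R^2$, and a space that admits one of $\R^m$ has asymptotic dimension at least $m$. Since $\Out$ has finitely many orbits of vertices, translates of $\psi(\Z^m)$ pass uniformly close to any sequence of basepoints. They give a bi-Lipschitz copy of $\R^m$ in every asymptotic cone.
\end{proof}

\begin{corollary}\label{cor:notqi}
There is no coarsely $\Out$-equivariant quasiisometry from $\ES$ to the free factor graph, to the free splitting graph, or to the free factorization graph of \cite{SS}.
\end{corollary}

\begin{proof}
Let $\phi$ be the identity on $H$ and send $t$ to $tp_1$. The $\la\phi\ra$-orbit of $[H*\la t\ra]$ is $\{\psi(k_1,0,0,\dots):k_1\in\Z\}$, which is unbounded in $\ES$. On the other hand, $\phi$ fixes the free factor $H$ and the HNN splitting with vertex group $H$. In the free factorization graph, factorizations with a common factor are adjacent, so the orbit above has diameter $1$ there. Thus $\la\phi\ra$ has bounded orbits in all three graphs. A coarsely equivariant quasiisometry would make its orbits in $\ES$ bounded as well.
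\end{proof}

\appendix
\section{The Cut Vertex Theorem}

The following proof of Theorem \ref{thm:cut} is a version of the coloured Cayley tree argument of Dicks \cite{Di}. Normal forms and syllables now refer to the free product $A*B$.

\begin{proof}
Colour $g\in F_n$ red if its normal form begins with a syllable in $A$, and blue otherwise. Both colours occur infinitely often. For a fixed letter $b$, the colours of $g$ and $gb$ can differ only if all of $g$ cancels against initial syllables of $b$. So only finitely many edges of the Cayley tree $T$ have ends of different colours.

Say that an infinite set is red, or blue, if all but finitely many of its elements are. Choose a minimal nonempty finite subtree $K$ such that each component of $T-K$ is red or blue, and let $g$ be a vertex of valence at most one in $K$. For each letter $b$, let $T_b$ be the component of $T-\{g\}$ containing $gb^{-1}$. If $T_b$ misses $K$, give $b$ the colour of $T_b$. At most one letter is left uncoloured. Both colours are used: otherwise $g$ could be removed from $K$ or, if $K=\{g\}$, one colour would occur only finitely often.

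Suppose $be$ occurs cyclically in $x\in X$. Some cyclically reduced conjugate $z$ of $x$ begins with $e$ and ends with $b$. Then $gz^{-i}\in T_b$ and $gz^{i}\in T_{e^{-1}}$ for all $i>0$. Write $gzg^{-1}=fcf^{-1}$, where $c\neq1$ lies in $A$ or $B$ and the normal form of $f$ does not end in that factor. For all but at most one $i\in\Z$, the normal form of $c^if^{-1}g$ begins in that factor, and then $gz^i=fc^if^{-1}g$ has the colour of $fc$. Hence $b$ and $e^{-1}$ do not have opposite colours.

So no edge of $\Gamma_{F_n}(X)$ joins a red letter to a blue one. Deleting the uncoloured letter, if there is one, leaves a disconnected graph.
\end{proof}

\end{document}
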